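\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\SLh}{\mathcal{SL}^{hb}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[The Goussarov-Habiro conjecture: many strings and most primes]{The Goussarov-Habiro conjecture for string links: many strings and most primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Goussarov-Habiro conjecture predicts that finite type invariants of degree at most $k$ classify string links up to clasper surgery of degree $k+1$. We bound its possible failure in every degree. For classical string links, and for string links in homology balls, any failure is already visible on a sub-string link with about $k/2$ strings, and any $p$-primary failure on about $k/p$ strings. For classical string links, the degree $k$ invariants detect all $C_k$-trivial string links modulo $C_{k+1}$-equivalence once the primes of the form $\lceil k/m\rceil$ are inverted. There are fewer than $2\sqrt k$ such primes. The proofs use polynomial self-maps of the group of string links, built from string deletion and from a Galois action on tangles.
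\end{abstract}
\maketitle

\section{Motivations}\label{intro}

M. Goussarov and K. Habiro proved that two knots, or two homology spheres, share all finite type invariants of degree at most $k$ exactly when they are related by surgeries along claspers of degree $k+1$ \cite{G1,G2,H}. The same statement for string links \cite[Conj. 6.13]{H} and for homology cylinders is the \emph{Goussarov-Habiro conjecture}. For string links in homology balls, J.-B. Meilhan established it in degree $1$, and raised the question of higher degrees \cite{Me}. Further low degree cases are treated in \cite{MM1,MM2,MY1,MY2,NSS}.

In arbitrary degree, G. Massuyeau identified the conjecture with a case of the dimension subgroup problem, and solved it with coefficients in a field \cite{Ma}. Over the integers, the difficulty comes from torsion, and group theory alone cannot remove it: dimension quotients may be non-trivial \cite{R}, and may contain $p$-torsion for every prime $p$ \cite{BM} (see \cite{P} for recent work on the general problem). For the lower central series, the classical theorem of J. Sj\"ogren \cite{Sj} bounds their exponent, by a number which involves all the primes smaller than the degree.

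In this paper we use symmetries of string links that a general group does not have. They give two results, valid in all degrees.

The first one concerns the number of strings. A clasper of degree $k$ can involve $k+1$ strings in Vassiliev theory, and $k+2$ strings in a homology ball. We show that the conjecture can only fail on about half that number of strings (Theorems \ref{thmY} and \ref{thmC}), and at a prime $p$ on about $k/p$ strings (Theorem \ref{thmp}). The Milnor-Johnson correspondence then reduces the conjecture for homology cylinders, in degree $k$, to a single surface of genus about $k/4$.

The second one is arithmetic. For classical string links, the conjecture amounts to the injectivity of the natural maps
$$\eta_k: SL_k(n)/C_{k+1}\longrightarrow J_k/J_{k+1}$$
from $C_k$-trivial string links to the graded quotients of the Vassiliev filtration. We prove that a prime $p$ can divide the order of $\ker\eta_k$ only if $p=\lceil k/m\rceil$ for an integer $m$, and that the exponent of $\ker\eta_k$ grows at most exponentially with $k$, independently of $n$ (Theorem \ref{thmG} and Corollary \ref{corG}).

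We do not settle the conjecture. In particular, our results leave open the possibility of $2$-primary counterexamples with few strings.

Both results come from one observation. Habiro's proof for knots works because the group of knots is Abelian; it was applied to Abelian groups of string links in \cite[App. A]{MY2}. By M. Lazard's correspondence \cite{L}, it also works for $p$-groups of class less than $p$. We show that it is enough to push the whole group, by a \emph{polynomial map}, into a subgroup of such small class. Our polynomial maps are defined with the cube groups of B. Host and B. Kra \cite{HK}, as in \cite[App. B]{GTZ}. The Galois action is a pro-$p$ version of those of C. Kassel and V. Turaev \cite[App. D]{KT} and H. Furusho \cite{F}. The use of Galois weights to control torsion in Vassiliev theory is due to P. Boavida de Brito and G. Horel, in their work on spaces of long knots \cite{BH}.

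The necessary material on claspers is gathered in \S\ref{pre}. In \S\ref{hb} we introduce polynomial maps and prove the bound on the number of strings. Homology cylinders are the subject of \S\ref{mj}. The Galois action and its consequences for Vassiliev invariants occupy \S\ref{vas}.

\section{Preliminaries}\label{pre}

An integer $k\ge1$ is fixed throughout. Finite type invariants take their values in arbitrary Abelian groups.

\subsection{String links in homology balls}
As in \cite{Me}, $\SLh_1(n)$ is the monoid of framed $n$-string links in integral homology balls, with vanishing framings and linking numbers. The \emph{$Y_i$-equivalence} is generated by surgeries along tree claspers with $i$ nodes. The submonoid $\SLh_i(n)$ consists of the elements that are $Y_i$-equivalent to the trivial string link $1_n$. An invariant has \emph{degree at most $d$} if it vanishes on the alternating sums defined by $d+1$ disjoint $Y$-graphs.

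\subsection{Classical string links}
Let $SL(n)$ be the monoid of unframed $n$-string links in $D^2\times I$. The \emph{$C_i$-equivalence} is generated by surgeries along simple tree claspers with $i+1$ leaves, and $SL_i(n)$ is the class of $1_n$. We denote by $J_d\subset\Z[SL(n)]$ the span of the singular string links with $d$ double points. The Vassiliev invariants of degree at most $d$ are those which vanish on $J_{d+1}$. The map $\eta_k$ of \S\ref{intro} is $\sigma\mapsto\sigma-1_n$.

\subsection{The defect}
Most of our arguments apply to both theories, so we use a common notation:
$$
\begin{array}{lll}
\textrm{in homology balls:}& G_i(n):=\SLh_i(n)/Y_{k+1},& \ve:=2;\\[2pt]
\textrm{in the classical case:}& G_i(n):=SL_i(n)/C_{k+1},& \ve:=1.
\end{array}
$$
Thus a tree clasper of degree $i$ has $i+\ve$ leaves. We set $G(n):=G_1(n)$ and $\gr_i(n):=G_i(n)/G_{i+1}(n)$, and we often omit $n$.

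A \emph{filtered group} will be a group $G$ with subgroups
$$G=G_0=G_1\supset G_2\supset\dots\supset G_{k+1}=1,\qquad [G_i,G_j]\subset G_{i+j}.$$
We set $G_i=1$ for $i>k$. A subgroup $H$ is always filtered by $H_i=H\cap G_i$. Let $\Delta_d\subset\Z[G]$ be the span of the products $(g_1-1)\cdots(g_r-1)$ with $g_j\in G_{w_j}$, $w_j\ge1$ and $w_1+\dots+w_r\ge d$. The \emph{defect} of $G$ is the subgroup
$$D:=G\cap(1+\Delta_{k+1}).$$

The next statement is due to Goussarov and Habiro. See \cite[\S5, Prop. 6.10]{H} for the classical case, and \cite[\S\S3.2--3.3]{Ma} for homology cylinders, which include the exteriors of the elements of $\SLh_1(n)$.

\begin{prop}\label{GH}
In both theories, $G(n)$ is a finitely generated filtered group. For all $d$, the projection onto $\Z[G(n)]$ maps the $d$-th term of the finite type filtration into $\Delta_d$. Two string links $x,y$ share all invariants of degree at most $k$ if and only if $x^{-1}y$ lies in the defect $D(n)$ of $G(n)$.
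\end{prop}

So the conjecture in degree $k$ reads $D(n)=1$, and in the classical case $\ker\eta_k=D(n)\cap G_k(n)$.

We also need the following standard consequence of the calculus of claspers \cite[\S\S4, 5, 8.5]{H}, \cite[\S4]{GGP}.

\begin{prop}\label{trees}
The Abelian group $\gr_i(n)$ is generated by the results of surgery on $1_n$ along single tree claspers of degree $i$, each leaf of which is a small meridian of a string or (in homology balls) a small $(\pm1)$-framed unknot. Such a generator is unchanged when an edge of the tree crosses a string.
\end{prop}

\section{Goussarov-Habiro theory in arbitrary degree}\label{hb}

\subsection{Reduction to few strings}
Each subset of $\{1,\dots,n\}$ determines a \emph{sub-string link}, obtained by erasing the other strings. This operation is a homomorphism of filtered groups, so it preserves the defect.

\begin{thm}\label{thmY}
For two elements $(M,\sigma)$ and $(M',\sigma')$ of $\SLh_1(n)$, the following are equivalent:
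\begin{enumerate}
\item[(a)] $(M,\sigma)$ and $(M',\sigma')$ are $Y_{k+1}$-equivalent;
\item[(b)] they share all finite type invariants of degree at most $k$, and their corresponding sub-string links with at most $k/2+2$ strings are $Y_{k+1}$-equivalent.
\end{enumerate}
\end{thm}

This will follow from a sharper statement, one prime at a time.

\begin{thm}\label{thmp}
In both theories, the group $D(n)$ is finite. Let $p$ be a prime.
\begin{enumerate}
\item[(1)] An element of $D(n)$ of $p$-power order is trivial as soon as all its sub-string links with at most $k/p+\ve$ strings are trivial (modulo $Y_{k+1}$, resp. $C_{k+1}$).
\item[(2)] If $\gr_i(n)$ has no $p$-torsion for $i\le k/p$, then $D(n)$ has no $p$-torsion.
\end{enumerate}
\end{thm}

The finiteness of $D(n)$ is already contained in \cite{Ma}. The proofs are given in \S\ref{proofY}.

\begin{rem}
Let $m=\lfloor k/2\rfloor+\ve$. By Theorem \ref{thmp}, for $n\ge m$ the group $D(n)$ embeds in a product of $\binom nm$ copies of $D(m)$. Hence $\log|D(n)|=O(n^m)$. In comparison, Milnor invariants show that the rank of $\gr_k(n)$ grows like $n^{k+\ve}$.
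\end{rem}

\subsection{Polynomial maps}\label{poly}
Let $G$ be a filtered group and let $w=(w_1,\dots,w_r)$ be a tuple of positive integers. For $S\subset[r]=\{1,\dots,r\}$, put $w(S)=\sum_{j\in S}w_j$. Consider the group of all functions from the set of subsets of $[r]$ to $G$, with pointwise product. For $g\in G$, let $g^{[S]}$ be the function equal to $g$ on the subsets containing $S$, and to $1$ elsewhere. The \emph{cube group} $C^w(G)$ is the subgroup generated by the $g^{[S]}$ with $g\in G_{w(S)}$.

We fix a total order on the subsets of $[r]$ which refines inclusion. The next two lemmas are well known, and we include their short proofs.

\begin{lem}\label{cube}
Every function $c$ is uniquely an ordered product $\prod_S c_S^{[S]}$, and each $c_S$ lies in the subgroup generated by the values of $c$. Moreover $c\in C^w(G)$ if and only if $c_S\in G_{w(S)}$ for all $S$.
\end{lem}

\begin{proof}
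The equations $c(T)=\prod_{S\subset T}c_S$ determine the $c_T$ recursively, which gives the first assertion. Let $C_{\ge S}$, resp. $C_{>S}$, be the subgroup of $C^w(G)$ spanned by the generators $g^{[S']}$ with $S'\ge S$, resp. $S'>S$. These subgroups are normal, because
$$[g^{[S]},h^{[S']}]=[g,h]^{[S\cup S']}\quad\textrm{and}\quad[G_{w(S)},G_{w(S')}]\subset G_{w(S\cup S')}.$$
Hence $C_{\ge S}=G_{w(S)}^{[S]}\cdot C_{>S}$, and the second assertion follows by induction.
\end{proof}

\begin{defn}
A map $\varphi:G\to H$ between filtered groups is \emph{polynomial} if $\varphi\circ c\in C^w(H)$ for all $w$ and all $c\in C^w(G)$.
\end{defn}

\begin{lem}\label{prop}
\begin{enumerate}
\item[(1)] Homomorphisms of filtered groups are polynomial. So are composites, pointwise products and pointwise inverses of polynomial maps.
\item[(2)] A polynomial map with values in a subgroup $H'\subset H$ is polynomial as a map to $H'$.
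\item[(3)] If $\varphi:G\to A$ is polynomial and $A$ is Abelian, then $\varphi(z)=\varphi(1)$ for every $z$ in the defect of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is clear, since $C^w(H)$ is a group, and (2) follows from Lemma \ref{cube}. For (3), let $g_j\in G_{w_j}$ with $w([r])>k$, and let $c=g_1^{[\{1\}]}\cdots g_r^{[\{r\}]}\in C^w(G)$. The linear extension of $\varphi$ sends $(g_1-1)\cdots(g_r-1)$ to
$$\sum_T(-1)^{r-|T|}\varphi(c(T))=(\varphi\circ c)_{[r]}\in A_{w([r])}=0.$$
It therefore vanishes on $\Delta_{k+1}$, and in particular on $z-1$.
\end{proof}

Recall the Lazard correspondence \cite{L}, \cite[Ch. 10]{K}. A finite $p$-group $H$ of class less than $p$ carries an Abelian group law $+$, with the same unit. It is given by a universal word in two variables, with exponents in $\Z_{(p)}$. In particular, every subgroup of $H$ is a subgroup of $(H,+)$, and the law $+$ on a product is the product law.

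\begin{lem}\label{laz}
If $H$ is a filtered finite $p$-group of class less than $p$, then the identity map $H\to(H,+)$ is polynomial.
\end{lem}

\begin{proof}
As a subgroup of a power of $H$, the group $C^w(H)$ is stable under $+$. It contains the generators of $C^w(H,+)$, so it contains this group. By Lemma \ref{cube} both have order $\prod_S|H_{w(S)}|$, so they are equal.
\end{proof}

Now fix a prime $p$, and let $G=G(n)$. Let $\wG$ be its pro-$p$ completion, filtered by the closures $\wG_i$ of the $G_i$. Since $G$ is finitely generated nilpotent, we have $\wG_i/\wG_{i+1}=\gr_i\otimes\Z_p$, and the kernel of $G\to\wG$ consists of the elements of finite order prime to $p$. We use the same letter for an element of $G$ and its image in $\wG$.

\begin{defn}
A \emph{descent at level $i$} is a polynomial map $\rho_i:\wG_i\to\wG_{i+1}$ such that $\rho_i(1)=1$.
\end{defn}

All our results rest on the following criterion.

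\begin{prop}\label{crit}
Let $d=\lfloor k/p\rfloor$, and let $\rho_1,\dots,\rho_d$ be descents at levels $1,\dots,d$. Then $\rho_d\circ\dots\circ\rho_1(z)=1$ for all $z\in D$. (For $d=0$, this means that $z=1$ in $\wG$.)
\end{prop}

\begin{proof}
Let $U$ be an open normal subgroup of $\wG$, and let $H$ be the image of $\wG_{d+1}$ in $\wG/U$, with the image filtration. Since $p(d+1)>k$, the finite $p$-group $H$ has class less than $p$. The composite
$$G\longrightarrow\wG\xrightarrow{\ \rho_d\circ\dots\circ\rho_1\ }\wG_{d+1}\longrightarrow H\longrightarrow(H,+)$$
is polynomial by Lemmas \ref{prop}(1) and \ref{laz}. By Lemma \ref{prop}(3), it sends $z$ to the unit. So $\rho_d\circ\dots\circ\rho_1(z)$ lies in every such $U$.
\end{proof}

\subsection{Two kinds of descents: proof of Theorems \ref{thmY} and \ref{thmp}}\label{proofY}

\begin{lem}\label{free}
If $\gr_i$ has no $p$-torsion, there is a descent at level $i$ which is the identity on $\wG_{i+1}$.
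\end{lem}

\begin{proof}
Lift a basis of the free $\Z_p$-module $\wG_i/\wG_{i+1}$ to elements $g_1,\dots,g_s$ of $\wG_i$, and let $t_j:\wG_i\to\Z_p$ be the coordinates. Each map $g\mapsto g_j^{t_j(g)}$ is an endomorphism of $\wG_i$ which kills $\wG_{i+1}$, so it preserves the filtration. By Lemma \ref{prop}, the map
$$g\longmapsto g\cdot\big(g_1^{t_1(g)}\cdots g_s^{t_s(g)}\big)^{-1}$$
is the required descent.
\end{proof}

We call an element of $G(n)$ \emph{Brunnian} if erasing any one string gives the unit of $G(n-1)$.

\begin{lem}\label{brun}
If $i<n-\ve$, there is a descent at level $i$ which fixes all Brunnian elements of $G_i(n)$.
\end{lem}

\begin{proof}
Choose disjoint arcs $a_1,\dots,a_n$ joining the marked points of $D^2$ to its boundary. Let $\delta_j$ be the following operation: erase the $j$-th string, and replace it by a new string (with zero framing, in the framed case) which runs in a collar of the boundary. The new string follows $a_j$ on the bottom disk, goes up along the side, and comes back along $a_j$ on the top disk. This operation respects products and the $Y_l$- or $C_l$-equivalences. It thus defines a filtered endomorphism of $G(n)$, and of its completion, which kills all Brunnian elements.

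Let $x\in\gr_i(n)$ be one of the generators of Proposition \ref{trees}. If its tree has a leaf on the $j$-th string, then $\delta_jx=0$, because this leaf becomes trivial. Otherwise we may, by crossing changes with the $j$-th string, make the tree disjoint from the strip $a_j\times I$, and then $\delta_jx=x$. The tree has $i+\ve<n$ leaves, so the second case occurs for some $j$. Hence
$$(1-\delta_n)\cdots(1-\delta_1)=0\quad\textrm{on }\gr_i(n).$$
The maps $\beta_j(g)=g\,\delta_j(g)^{-1}$ are polynomial self-maps of $\wG_i$. They fix the Brunnian elements and induce $1-\delta_j$ on $\wG_i/\wG_{i+1}$. So $\beta_n\circ\dots\circ\beta_1$ takes its values in $\wG_{i+1}$, and is a descent by Lemma \ref{prop}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmp}]
Proposition \ref{crit}, applied to a prime larger than $k$, shows that the elements of $D(n)$ have finite order. The torsion subgroup of a finitely generated nilpotent group is finite, so $D(n)$ is finite.

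Let now $z\in D(n)$ have $p$-power order, and let $d=\lfloor k/p\rfloor$. It suffices to prove that $z=1$ in $\wG$.

(1) We use induction on $n$. There is nothing to prove if $n\le k/p+\ve$. Otherwise $z$ is Brunnian by the induction hypothesis, and $d<n-\ve$. Lemma \ref{brun} provides descents $\rho_1,\dots,\rho_d$. If $z$ lies in $\wG_i$ with $i\le d$, then $\rho_i(z)=z$: indeed the construction of $\rho_i$ fixes every element of $\wG_i$ killed by all the $\delta_j$. So $z\in\wG_{i+1}$, and step by step $\rho_d\circ\dots\circ\rho_1(z)=z$. Proposition \ref{crit} gives $z=1$.

(2) The groups $\wG_i/\wG_{i+1}$ are torsion-free for $i\le d$, so the torsion element $z$ lies in $\wG_{d+1}$. It is therefore fixed by the descents of Lemma \ref{free}, and Proposition \ref{crit} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmY}]
That (a) implies (b) is standard. Assume (b), and let $z=(M,\sigma)^{-1}(M',\sigma')\in D(n)$. The primary components of $z$ are powers of $z$, so their sub-string links with at most $k/2+2$ strings are trivial. By Theorem \ref{thmp}(1), all these components are trivial.
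\end{proof}

\section{Homology cylinders and the Milnor-Johnson correspondence}\label{mj}

Let $\Sigma$ be a compact connected oriented surface with non-empty boundary and first Betti number $n$. The homology cylinders over $\Sigma$ form the $Y_1$-equivalence class of $\Sigma\times I$. This manifold is a handlebody of genus $n$, as is the exterior of $1_n$. A diffeomorphism between the two gives a bijection between homology cylinders over $\Sigma$ and $\SLh_1(n)$. This is N. Habegger's Milnor-Johnson correspondence \cite{Hb}, \cite[\S4]{Me}. It does not respect products. But it only changes the parametrization of the boundary, so it respects the $Y_i$-equivalences and the degree of invariants.

\begin{cor}
Let $m=\lfloor k/2\rfloor+2$, and fix $g$ with $2g\ge m$. The following are equivalent:
\begin{enumerate}
\item[(a)] the Goussarov-Habiro conjecture holds in degree $k$ for homology cylinders over every surface with non-empty boundary;
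\item[(b)] it holds in degree $k$ over the surface of genus $g$ with one boundary component;
\item[(c)] it holds in degree $k$ for $m$-string links in homology balls.
\end{enumerate}
\end{cor}

\begin{proof}
By the correspondence, (a) says that $D(n)=1$ for all $n$, (b) that $D(2g)=1$, and (c) that $D(m)=1$. Adding a trivial string is a filtered homomorphism with a left inverse, so $D(n)$ embeds in $D(n+1)$. Thus (a) $\Rightarrow$ (b) $\Rightarrow$ (c), and (c) implies that $D(n)=1$ for $n\le m$. Theorem \ref{thmY} gives the remaining values of $n$.
\end{proof}

\section{Vassiliev theory and Galois symmetries}\label{vas}

In this section $G=SL(n)/C_{k+1}$.

\subsection{Statements}
Theorem \ref{thmp}, with $\ve=1$, gives the counterpart of Theorem \ref{thmY}, with the same proof.

\begin{thm}\label{thmC}
Two string links in $D^2\times I$ are $C_{k+1}$-equivalent if and only if they share all Vassiliev invariants of degree at most $k$ and their corresponding sub-string links with at most $k/2+1$ strings are $C_{k+1}$-equivalent.
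\end{thm}

In the classical case a third kind of descent is available. Let $v_p$ be the $p$-adic valuation. For an integer $m\ge1$ and $p$ odd, set
$$\nu_p(m)=\begin{cases}1+v_p(m)&\textrm{if }(p-1)\mid m,\\0&\textrm{otherwise,}\end{cases}\qquad
\nu_2(m)=\begin{cases}2+v_2(m)&\textrm{if $m$ is even,}\\1&\textrm{otherwise.}\end{cases}$$

\begin{thm}\label{thmG}
Let $\sigma$ be a $C_k$-trivial $n$-string link which shares all Vassiliev invariants of degree at most $k$ with $1_n$. Then $\sigma$ has finite order $N$ modulo $C_{k+1}$-equivalence, and for each prime $p$
$$v_p(N)\le\sum_{i}\nu_p(k-i).$$
The sum is over the integers $1\le i\le k/p$ such that $SL_i(n)/C_{i+1}$ has $p$-torsion. If $\sigma$ is Brunnian, it can further be restricted to $i\ge n-1$.
\end{thm}

\begin{cor}\label{corG}
\begin{enumerate}
\item[(1)] If $p$ divides the order of $\ker\eta_k$, then $k=pi+(p-1)j$ for some $j\ge0$ and some $i\ge1$ such that $SL_i(n)/C_{i+1}$ has $p$-torsion.
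\item[(2)] For every $n$, the map $\eta_k$ is injective after inverting the primes of the form $\lceil k/m\rceil$, $m\ge1$. There are fewer than $2\sqrt k$ of them.
\item[(3)] There is an absolute constant $c$ such that the exponent of $\ker\eta_k$ is at most $c^k$ for all $k$ and $n$.
\end{enumerate}
\end{cor}

For instance, among the $25$ primes below $100$, only $2,3,5,7,13$ and $17$ can divide the order of $\ker\eta_{100}$. Note that the exceptional primes vary with $k$, and that the triviality of $D(n)$ involves all the $\eta_l$ with $l\le k$.

These statements are consequences of the next proposition, whose proof is postponed to \S\ref{galois}.

\begin{prop}\label{theta}
Let $p$ be a prime, and let $\ell$ be an odd positive integer prime to $p$. The pro-$p$ completion $\wG$ has a filtered endomorphism $\theta$ which acts on each $\wG_i/\wG_{i+1}$ as multiplication by $\ell^i$.
\end{prop}

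\subsection{Weights: proof of Theorem \ref{thmG} and Corollary \ref{corG}}
Let $z\in D\cap G_k$ be the class of $\sigma$. It has finite order by Theorem \ref{thmp}. Choose $\ell=3$ if $p=2$, and an odd primitive root modulo $p^2$ otherwise. Then $v_p(\ell^m-1)=\nu_p(m)$ for all $m\ge1$.

By Proposition \ref{theta} and Lemma \ref{prop}, the map
$$g\longmapsto\theta(g)\,g^{-\ell^i}$$
is a descent at level $i$. It acts on $\wG_k$ by raising to the power $\ell^k-\ell^i$, an integer of valuation $\nu_p(k-i)$ when $i<k$.

We choose a descent $\rho_i$ for each $i\le k/p$, as follows. If $z$ is Brunnian and $i<n-1$, we take that of Lemma \ref{brun}. If not, and if $\gr_i$ has no $p$-torsion, we take that of Lemma \ref{free}. In the remaining cases we take the descent just defined. Those of the first two kinds fix all powers of $z$, since $i<k$. By Proposition \ref{crit}, we get
$$z^{\prod_i(\ell^k-\ell^i)}=1\quad\textrm{in }\wG,$$
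where the product is over the levels of the third kind. The order of $z$ in $\wG$ is $p^{v_p(N)}$, and Theorem \ref{thmG} follows. \qed

\medskip
We turn to Corollary \ref{corG}. If $p$ divides the order of $\ker\eta_k$, then some term $\nu_p(k-i)$ of the sum is non-zero. So $k=i+(p-1)m$ for an integer $m$, and $pi\le k$ means $i\le m$. This gives (1), with $j=m-i$. From $1\le i\le m$ we also get $(p-1)m<k\le pm$, that is, $p=\lceil k/m\rceil$. The integers $m\le\sqrt k$ give at most $\sqrt k$ such primes. The other ones give primes in the range $[2,\lceil\sqrt k\,\rceil]$, and there are fewer than $\sqrt k$ of those. This proves (2).

For (3), let $L\le k/(p(p-1))+1$ be the number of integers $1\le i\le k/p$ with $(p-1)\mid(k-i)$. The quotients $(k-i)/(p-1)$ are $L$ consecutive positive integers, not larger than $k$. The sum of their valuations is thus at most $L/(p-1)+\log_pk$. Therefore $v_p(N)\le3L+\log_pk$. Summing over the primes of (2), we obtain
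$$\log(\textrm{exponent})\le3k\sum_p\frac{\log p}{p(p-1)}+8\sqrt k\,\log k=O(k).\qquad\qed$$

\subsection{The Galois action: proof of Proposition \ref{theta}}\label{galois}
The endomorphism $\theta$ comes from a functor on tangles, which replaces each crossing by $\ell$ crossings.

\subsubsection{Tangles modulo $p$}
Let $\T$ be the strict ribbon category of unframed oriented tangles. Its objects are the words in $+$ and $-$. We denote its braiding by $c$ and its twist by $t$; note that $t$ is the identity on $+$ and $-$. For $e\ge1$, identify two tangles when their difference lies in $J_{e+1}$ modulo $p$, where $J$ now denotes the Vassiliev filtration on tangles. This relation is compatible with composition and tensor product, so it defines a quotient ribbon category $\T_e$.

A string link $\sigma$, on any word, satisfies $\sigma-1\in J_1$. So $\sigma^{p^s}-1\equiv(\sigma-1)^{p^s}\in J_{p^s}$ modulo $p$. Hence string links are invertible in $\T_e$, of $p$-power order. Let $P_m$ be the pure braid group, and $\gamma_iP_m$ its lower central series. Since $\gamma_{e+1}P_m$ is trivial in $\T_e$, the image of $P_m$ in the automorphism group of any word of length $m$ is a finite $p$-group.

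\subsubsection{A new ribbon structure}
We use the pro-$p$ Grothendieck-Teichm\"uller group of V. Drinfeld \cite[\S4]{D}. Its elements are certain pairs $(\lambda,f)$, where $\lambda\in\Z_p^\times$ and $f$ lies in the commutator subgroup of the free pro-$p$ group of rank $2$. Its defining relations express the following property. Given a braided monoidal category in which the pure braid groups act through finite $p$-groups, the formulas
$$c'_{X,Y}=c_{X,Y}\,(c_{Y,X}c_{X,Y})^{(\lambda-1)/2},\qquad a'=a\circ f(c_{12}^2,c_{23}^2)$$
define a new braiding and a new associativity constraint, which make the category braided monoidal again. The absolute Galois group of $\mathbf{Q}$ maps to this group, with $\lambda$ the cyclotomic character \cite{D,I}. This character is surjective, so there is such a pair with $\lambda=\ell$.

Let $\T_e'$ be the category $\T_e$ with this new structure, and with the twist $t'=t^\ell$. Since $c'_{Y,X}c'_{X,Y}=(c_{Y,X}c_{X,Y})^\ell$, the twist $t'$ satisfies the balancing axiom for $c'$. We claim that $\T'_e$ is a ribbon category.

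Let $b:\emptyset\to+-$ and $d:-+\to\emptyset$ be the cup and the cap. The morphism $u=(1\otimes d)\,a'\,(b\otimes1)$ is represented by a $1$-string link, so it is invertible. Set $d'=d\circ(1\otimes u^{-1})$. The first zigzag morphism of the pair $(b,d')$ is then the identity. It follows formally that the second one is idempotent. As it is represented by a $1$-string link, it is also invertible, hence equal to the identity. So $-$ is a dual of $+$, and by the braiding $+$ is a dual of $-$. All objects, being tensor products of these two, have duals. Finally, the transpose of $t'_{X^*}$ is a second balancing for $c'$. It agrees with $t'$ on $+$ and $-$, where both are trivial, and hence on all objects. This proves the claim.

By M.C. Shum's theorem \cite{Sh}, framed oriented tangles form the free ribbon category on one object. Since $t'_+$ is trivial, we obtain a functor
$$\Theta_e:\T\longrightarrow\T_e',$$
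which we take to be the identity on words (parenthesized from the left). It is computed on a sliced diagram: one replaces each crossing by $c'^{\pm1}$, replaces each extremum by the corresponding duality morphism, and inserts $a'^{\pm1}$ to change parentheses. These functors are compatible as $e$ varies, and they have two properties.
\begin{enumerate}
\item[(i)] $\Theta_e(T)$ is represented by a tangle obtained from $T$ by crossing changes. Indeed, only pure braids and local knots are inserted.
\item[(ii)] If $\beta\in\gamma_iP_m$, then $\Theta_e(\beta)$ is represented by a braid $\beta'\in\gamma_iP_m$ with $\beta'\equiv\beta^{\ell^i}$ modulo $\gamma_{i+1}P_m$.
\end{enumerate}
To see (ii), note that a standard generator $A$ of $P_m$ is conjugate to the square of a crossing. So $\Theta_e(A)$ is conjugate to $A^\ell$ by a pure braid. Thus $\Theta_e$ raises to the $\ell$-th power modulo $\gamma_2$, and (ii) follows from the multilinearity of commutators.

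\subsubsection{The action on the $C_i$-filtration}
Let $Q$ be a finite $p$-group quotient of $G$, with the image filtration. By Proposition \ref{GH}, $J_{e+1}$ is mapped into $\Delta_{e+1}\subset\Z[G]$, whose generators are products of at least $(e+1)/k$ elements of the augmentation ideal. The augmentation ideal of $\mathbf{F}_p[Q]$ is nilpotent. So, for $e$ large, the class in $Q$ of a string link depends only on its class in $\T_e$. Using (i), we see that $\Theta_e$ gives a monoid homomorphism $SL(n)\to Q$. Passing to the limit over $Q$, we get a homomorphism
$$\theta:SL(n)\longrightarrow\wG.$$

Consider a pair of tangles $W=(T_1,T_2)$ such that $W(\beta):=T_2\circ\beta\circ T_1$ is an $n$-string link for $\beta\in P_m$. The $C_i$-equivalence is generated by the moves $W(1)\leftrightarrow W(\beta)$ with $\beta\in\gamma_iP_m$ \cite[\S7]{H}. For such a $\beta$, and $i\le k$, let
$$h_W(\beta):=W(1)^{-1}\,W(\beta)\in\gr_i.$$

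\begin{lem}\label{ctx}
The map $h_W$ is a homomorphism from $\gamma_iP_m/\gamma_{i+1}P_m$ to $\gr_i$. It is unchanged by crossing changes in $T_1$ and $T_2$.
\end{lem}

\begin{proof}
The braid $\beta$ is obtained from the trivial one by surgery along a family $\tau$ of disjoint trees of degree $i$. The string link $W(1)$ is obtained from $1_n$ by surgery along a family $F$ of trees of degree $1$, which can be taken disjoint from $\tau$. Sliding a leaf of a tree of degree $i$ over a leaf of another tree, or passing one of its edges through another tree, does not affect the $C_{i+1}$-equivalence class (\cite[\S4]{H}, see also \cite[\S2.2]{MY2}). So
$$W(\beta)=(1_n)_{F\cup\tau}\sim_{C_{i+1}}(1_n)_F\cdot(1_n)_\tau,$$
and $h_W(\beta)$ is the class of $(1_n)_\tau$. A crossing change in $T_1$ or $T_2$ merely adds a tree to $F$. The same moves show that $(1_n)_\tau$ is additive in $\tau$, and it vanishes in $\gr_i$ when $\beta\in\gamma_{i+1}P_m$.
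\end{proof}

We can now conclude. Let $\beta\in\gamma_iP_m$, and fix $Q$. By (i), (ii) and functoriality, the images in $Q$ of $\theta(W(1))$ and $\theta(W(\beta))$ are represented by $W'(1)$ and $W'(\beta')$. Here $W'$ differs from $W$ by crossing changes, and $\beta'$ is as in (ii).

For $i=k+1$, the string links $W'(1)$ and $W'(\beta')$ are $C_{k+1}$-equivalent. Hence $\theta$ factors through $G$, and it extends to a continuous endomorphism of $\wG$.

For $i\le k$, the element $\theta\big(W(1)^{-1}W(\beta)\big)$ is mapped to $Q_i$. By Lemma \ref{ctx}, its class in $Q_i/Q_{i+1}$ is that of
$$h_{W'}(\beta')=\ell^i\,h_W(\beta).$$
The elements $W(1)^{-1}W(\beta)$ with $\beta\in\gamma_iP_m$ generate $G_i$, and $Q$ is arbitrary. So $\theta$ preserves $\wG_i$ and acts as $\ell^i$ on $\wG_i/\wG_{i+1}$. This proves Proposition \ref{theta}. \qed

\end{document}
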